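\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{On the knots that share a trace with a twist-spun knot}
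\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be a non-trivial classical knot and let $k\geq3$. We prove that the $k$-twist spin of $\kappa$ shares its trace with infinitely many smooth $2$-knots in the standard $4$-sphere, with exactly five exceptions up to mirroring. The infinite families persist under connected sum with an arbitrary knot and under spinning to higher dimensions. The main step shows that certain homotopy $4$-spheres, obtained by surgery on loops in periodic mapping tori, are standard. We also find infinitely many $2$-knots that are detected by their traces, and $2$-knots with diffeomorphic surgeries but non-diffeomorphic traces.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq4$ and let $K\colon S^{n-2}\hookrightarrow S^n$ be a smooth knot. Attaching an $(n-1)$-handle to $D^{n+1}$ along $K$ produces the \emph{trace} $X(K)$, whose boundary is the \emph{surgery} $S^n(K)$. Bais, Di Prisa, Hartman, Hsueh, Kegel, Merz, Pencovitch, Ray, Santoro, Tru\"ol and Wakelin \cite[Theorem~A]{B+} constructed non-isotopic knots with orientation-preservingly (o.p.) diffeomorphic traces for all $n\geq4$, and infinite families of such knots for $n\geq5$. We show that infinite families are abundant in every dimension, including the smooth case $n=4$.

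For a knot $\kappa$ in $S^3$, let $\tau^k\kappa$ be its $k$-twist spin \cite{Zee}, which is a knot in $S^4$. Spinning it a further $n-4$ times, without twisting, gives a knot $\tau^k_n\kappa$ in $S^n$. For $k\geq3$, we call $(\kappa,k)$ \emph{exceptional} if, up to mirroring, it is one of the five pairs
\[
(T_{2,3},3),\quad (T_{2,3},4),\quad (T_{2,3},5),\quad (T_{2,3},6),\quad (T_{2,5},3),
\]
where $T_{p,q}$ denotes a torus knot.

\begin{alphatheorem}\label{thm:main}
Let $\kappa$ be a non-trivial knot in $S^3$, let $k\geq3$, and suppose that $(\kappa,k)$ is not exceptional. For every $n\geq4$ and every knot $J$ in $S^n$, there are infinitely many pairwise non-isotopic smooth knots in the standard $S^n$ whose traces are o.p.\ diffeomorphic to $X(\tau^k_n\kappa\mathbin{\#}J)$.
\end{alphatheorem}

The exteriors of these knots are pairwise not homotopy equivalent rel boundary. Thus the knots remain distinct in the topological category, and after any change of orientations or parametrisations. Since $J$ is arbitrary, every knot is a summand of a knot that shares its trace with infinitely many others. Taking $J$ to be the unknot, we obtain the following.

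\begin{alphacorollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $n\geq4$, there are infinitely many pairwise non-homeomorphic smooth $(n+1)$-manifolds, each of which is the trace of infinitely many non-isotopic knots in $S^n$.
\item Let $2\leq p<q<r$ be pairwise coprime, with $(p,q,r)\neq(2,3,5)$. Then infinitely many non-isotopic smooth fibred knots in $S^4$ have a common trace with boundary $\Sigma(p,q,r)\times S^1$.
\end{enumerate}
\end{alphacorollary}

\subsection{Earlier families}

The infinite families of \cite[Theorem~B]{B+} come from a construction of Plotnick \cite{Plo1}. One takes a Brieskorn sphere $\Sigma(p,q,r)$ that bounds a contractible $4$-manifold and performs surgery on $\Sigma(p,q,r)\times S^1$, or on a higher-dimensional analogue, along different normal generators of the fundamental group. For $n\geq5$, the $h$-cobordism theorem identifies the results with $S^n$. For $n=4$ one only knows that they are homotopy spheres. Accordingly, \cite[Theorem~6.2]{B+} gives infinitely many \emph{locally flat} $2$-knots with \emph{homeomorphic} traces, while the smooth result \cite[Theorem~6.3]{B+}, which builds on \cite{Plo2}, gives finite families of arbitrary size. Corollary~\ref{cor:main} gives infinite smooth families, and needs no contractible filling.

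One infinite smooth family in $S^4$ can already be extracted from the literature, although we have not seen this recorded. Suciu \cite{Suc} found infinitely many ribbon $2$-knots with the trefoil group that bound ribbon discs with a common exterior. They therefore have a common surgery. Gluck twists on ribbon knots give the standard sphere, so infinitely many of these knots share a trace by \cite[Theorem~5.6]{B+}. In contrast, Theorem~\ref{thm:main} starts from an arbitrary non-trivial classical knot and allows an arbitrary summand.

Whether knots obtained from other normal generators lie in the standard $S^4$ is also an issue in classification results. For example, Hillman \cite{Hil2} classified the locally flat $2$-knots with torsion-free solvable group, and noted that they are not all known to be smooth knots in the standard $S^4$. Theorem~\ref{thm:main}, applied to the $3$-twist spin of the figure-eight knot, realises infinitely many of those with this knot's group.

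\subsection{Recognising the standard sphere}

Let $x$ be a meridian of $\tau^k\kappa$ and let $y$ be a conjugate of $x$. Our knots arise from $S^4(\tau^k\kappa)$ by surgery along the loops
\begin{equation}\label{eq:w}
w_m=x(yx^{-1})^m .
\end{equation}
These words were used by Silver, Whitten and Williams \cite{SWW} to produce normal generators of certain classical knot groups. Our main geometric result is that surgery along $w_m$, with the appropriate framing, gives the standard $S^4$ for \emph{every} $y$ and every $m$ divisible by $2k$.

To prove it, we express all these surgeries as fillings of a single $4$-manifold $Q$ with boundary $T^3$. One straight circle in $\partial Q$ bounds a framed embedded disc by construction. We show that the relation $x^k=y^k$ is carried by a second such disc, whose boundary is again straight. Twisting along both discs then identifies the fillings.

In the language of Iwase and Matsumoto \cite{IM}, our homotopy spheres are pochette surgeries on $S^4$. Suzuki and Tange \cite{ST} proved that such surgeries are standard for certain pochettes built on ribbon knots. The twist along a single disc is the device used by Montesinos \cite{Mon} for the unknotted torus, and the overall strategy resembles Gompf's treatment of Cappell--Shaneson spheres \cite{Gom}.

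\subsection{Finiteness and detection results}

For $n=4$, none of the five exceptions can be removed from Theorem~\ref{thm:main}, and the bound $k\geq3$ cannot be lowered.

\begin{alphatheorem}\label{thm:sharp}
Let $\kappa$ be a non-trivial knot in $S^3$.
\begin{enumerate}[label=(\roman*)]
\item For $k\geq3$, the manifold $X(\tau^k\kappa)$ is the trace of only finitely many isotopy classes of $2$-knots if and only if $(\kappa,k)$ is exceptional.
\item If $\kappa$ is a two-bridge knot, then every $2$-knot whose trace is o.p.\ diffeomorphic to $X(\tau^2\kappa)$ is isotopic to $\tau^2\kappa$ as an unoriented knot.
\end{enumerate}
\end{alphatheorem}

Part (ii) answers the trace version of \cite[Question~8.1]{B+} for $n=4$.

\subsection{One surgery with two traces}

Gordon \cite{Gor} proved that the Gluck twist of a twist-spun knot lies in the standard $S^4$, and that certain odd twist spins differ from their Gluck twists. An argument of the same kind distinguishes their traces. This answers \cite[Questions~8.2 and~8.3]{B+} for $n=4$, and our construction makes both traces occur infinitely often.

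\begin{alphatheorem}\label{thm:two}
Let $\kappa$ be a hyperbolic knot and let $k\geq3$ be odd, with $k\neq3$ if $\kappa$ is the figure-eight knot. The $2$-knots whose surgery is o.p.\ diffeomorphic to $S^4(\tau^k\kappa)$ have exactly two traces up to o.p.\ diffeomorphism. These two traces are not diffeomorphic with either orientation, and each is the trace of infinitely many non-isotopic $2$-knots.
\end{alphatheorem}

\subsection{Structure}

Section~\ref{sec:background} reviews loop surgery and twist spinning. We recognise the standard sphere in Section~\ref{sec:construction} and separate the meridians in Section~\ref{sec:distinguishing}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} follow in Section~\ref{sec:infinite}. Sections~\ref{sec:detection} and~\ref{sec:gluck} prove Theorems~\ref{thm:sharp} and~\ref{thm:two}, and Section~\ref{sec:questions} lists what remains open.

\subsection{Conventions}

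We work with smooth oriented manifolds and smooth all corners. The symbol $\cong$ between manifolds means o.p.\ diffeomorphism. A loop, its homotopy class and its homology class often share a name. The \emph{degree} of an element of a knot group is its image in the abelianisation $\Z$, where the meridian has degree one.

\section{Background on loop surgery and twist spinning}\label{sec:background}

\subsection{Loop surgeries and traces}\label{subsec:loops}

Let $M$ be an $n$-manifold, $n\geq4$, with a spin structure $\s$. Homotopic embedded loops in $M$ are isotopic, and each has two framings. Exactly one of them, the \emph{spin framing}, has the property that $\s$ extends over the corresponding $2$-handle attached to $M\times[0,1]$. For $w\in\pi_1(M)$, let $M(w)=M(w,\s)$ be the result of surgery along a spin framed loop representing $w$, and let $K_w$ be the core $\{0\}\times S^{n-2}$ of the inserted $D^2\times S^{n-2}$. The exterior of $K_w$ is the exterior of the loop. By general position, its group is $\pi_1(M)$, and the meridian is $w^{\pm1}$.

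Now let $M=S^n(K)$. Its fundamental group is the group of $K$, and the belt circle of the handle of $X(K)$, called the \emph{dual curve}, represents the meridian $x$. As $X(K)\simeq S^{n-1}$, the trace has a unique spin structure. We denote its restriction to $M$ by $\s_K$. For the boundary of a properly embedded disc in $X(K)$, the framing that extends over the disc is the spin framing. Applied to the cocore of the handle, this shows that $M(x,\s_K)\cong S^n$ with $K_x=K$.

The next lemma, with its proof, is a reformulation of \cite[Theorems~C and~5.6]{B+}.

\begin{lemma}\label{lem:trace}
Let $M=S^n(K)$, with the spin structure $\s_K$, and let $w$ normally generate $\pi_1(M)$. If $n=4$, assume that $M(w)\cong S^4$. Then $M(w)\cong S^n$ and $X(K_w)\cong X(K)$.
\end{lemma}

\begin{proof}
Since $X=X(K)$ is simply connected of dimension at least five, a loop representing $w$ bounds a properly embedded disc $D\subset X$. The exterior $V$ of $D$ is simply connected, and so is $\partial V=M(w)$. The class of $D$ generates $H_2(X,M)\cong H_1(M)$. By duality, the map $H_{n-1}(X)\to H_{n-1}(X,V)\cong\Z$, which is intersection with $D$, is an isomorphism. The other groups $H_i(X,V)$ vanish, so $V$ is contractible. Hence $V\cong D^{n+1}$ by \cite[\S9, Propositions~A and~C]{Mil1}, where for $n=4$ we use $\partial V\cong S^4$. The neighbourhood of $D$ is an $(n-1)$-handle attached to $V$ along $K_w$.
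\end{proof}

\subsection{Twist-spun knots}\label{subsec:twist}

Let $k\geq2$ and let $\Sigma$ be the $k$-fold cyclic cover of $S^3$ branched along $\kappa$. Let $\sigma$ be the covering transformation that rotates the normal discs of the branch curve through $2\pi/k$. Zeeman \cite{Zee} proved that $\tau^k\kappa$ is fibred, with closed fibre $\Sigma$ and monodromy $\sigma$. In other words,
\[
S^4(\tau^k\kappa)=(\Sigma\times\R)/\big((p,s+1)\sim(\sigma p,s)\big),
\]
and the dual curve is the section through a fixed point of $\sigma$. The knot group $G$ is obtained from $\pi_1(S^3\setminus\kappa)$ by making $z=x^k$ central, where $x$ denotes the meridian in both groups. The quotient
\[
O_k(\kappa)=G/\langle z\rangle=\pi_1(S^3\setminus\kappa)/\ncl{x^k}
\]
is the fundamental group of the orbifold $\Sigma/\langle\sigma\rangle$. It contains $\pi_1(\Sigma)$ with index $k$, and $x$ has order $k$ in it. Spinning preserves the group and the meridian, so $(G,x)$ is also the group and meridian of $\tau^k_n\kappa$.

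The circle $\R/\Z$ acts on $S^4(\tau^k\kappa)$ by $\theta\cdot[p,s]=[p,s+k\theta]$. The action is free outside a torus swept out by the branch curve. We call the orbits in this torus \emph{singular}; each of them represents $x$. Let $D^2\subset\mathbb{C}$ be the unit disc. Near a fixed point, $\sigma$ is the map $(t,u)\mapsto(t,e^{2\pi i/k}u)$ of $[-1,1]\times D^2$. The map $[(t,u),s]\mapsto(s,t,e^{2\pi is/k}u)$ therefore identifies a neighbourhood of any singular orbit with
\begin{equation}\label{eq:model}
N=\R/\Z\times[-1,1]\times D^2,\qquad \theta\cdot(s,t,u)=(s+k\theta,\,t,\,e^{2\pi i\theta}u).
\end{equation}

\section{Constructing standard 4-spheres}\label{sec:construction}

\subsection{A local model}

Give $T^2=\R^2/\Z^2$ the coordinates $(s,t)$, and let $x$ and $y$ be the two coordinate circles through the origin. Let
\[
F=D\cup\beta_x\cup\beta_y
\]
be the union of a small disc $D$ around the origin with thin bands along $x$ and $y$. The closure $D_0$ of $T^2\setminus F$ is a disc. Put $P=F\times D^2\cong\natural^2(S^1\times D^3)$, so that $\pi_1(P)$ is free on $x$ and $y$.

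The \emph{graph} of a loop $\rho\colon\R/\Z\to\intr F$ is the oriented knot
\[
L_\rho=\{(\rho(\theta),e^{2\pi i\theta})\}\subset F\times S^1\subset\partial P .
\]
We frame it by a non-zero constant vector field tangent to $T^2$. Homotopic loops have isotopic framed graphs.

\begin{definition}
Let $H_k$ be the $4$-manifold obtained from $P$ by attaching a $2$-handle along the framed graph of $\rho=x^ky^{-k}$.
\end{definition}

Thus $\pi_1(H_k)=\langle x,y\mid x^k=y^k\rangle$. We define $w_m$ by \eqref{eq:w}.

\begin{theorem}\label{thm:local}
Let $M$ be a closed spin $4$-manifold containing $H_k$. Then $M(w_m)\cong M(x)$ for every $m\in2k\Z$.
\end{theorem}

We prove this in the next three subsections, and then locate $H_k$ in the exterior of a twist-spun knot.

\subsection{Loop surgeries as fillings}

Write $T^3=T^2\times S^1$, and let $b$ be the class of the last factor, so that $x,y,b$ is a basis of $H_1(T^3)$. Let
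\[
W=(T^3\times[0,1])\cup(D_0\times D^2),
\]
where the $2$-handle $D_0\times D^2$ is attached by the identity along $D_0\times S^1\times\{1\}$. One boundary component of $W$ is $T^3=T^3\times\{0\}$, and the other is $(F\times S^1)\cup(\partial D_0\times D^2)=\partial P$. Set
\[
Q=(M\setminus\intr P)\cup_{\partial P}W,\qquad \partial Q=T^3 .
\]
For a primitive class $v\in H_1(T^3)$, let $W[v]$ and $Q[v]$ be the manifolds obtained by gluing $T^2\times D^2$ to $T^3$ by a linear map that sends $\partial D^2$ to $v$. They depend only on $\pm v$, since linear maps of $T^2\times\partial D^2$ that preserve $\pm[\partial D^2]$ extend over $T^2\times D^2$.

For a map $f$ from $F$ or $T^2$ to $S^1$, write $R_f(p,u)=(p,f(p)u)$. We call
\[
g=(h\times\id)\circ R_f
\]
\emph{admissible} if $h$ is a diffeomorphism of $T^2$ equal to the identity near $D_0$, and $f\colon T^2\to S^1$ equals $1$ near $D_0$. Such a $g$ acts on $P$ and on $T^3$. It also acts on $W$, as a product on $T^3\times[0,1]$ and as the identity on the $2$-handle. The actions on $P$ and $W$ agree on $\partial P$.

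The next lemma is a form of the known relation between pochette surgery and torus surgery; compare \cite{IM,ST}. Let $\gamma=x\times\{0\}\subset P$.

\begin{lemma}\label{lem:filling}
There is a framing $\phi$ of $\gamma$ such that, for every admissible $g$, surgery on $M$ along the framed loop $g(\gamma,\phi)$ yields $Q[g_*x]$.
\end{lemma}

\begin{proof}
The manifold $W[x]$ is $T^2\times D^2$ with a $2$-handle attached along a circle factor of $T^2\times\{1\}$, with the product framing. It is thus the product of an interval with $(T^2\times[0,1])\cup(\text{$2$-handle})$, which is a punctured solid torus. Hence
\[
W[x]\cong(S^1\times D^3)\mathbin{\natural}(S^2\times D^2).
\]
This is the result of surgery on $\natural^2(S^1\times D^3)$ along the core of one summand. Every diffeomorphism of $\#^2(S^1\times S^2)$ extends over $\natural^2(S^1\times D^3)$ \cite{LP}. So $W[x]$ is diffeomorphic, by a map that is the identity on $\partial P$, to surgery on $P$ along a framed loop $\delta$ that represents a member of a free basis of $\pi_1(P)$.

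The kernel of $H_1(\partial P)\to H_1(W[x])$ is generated by $x$ in the first description and by $[\delta]$ in the second, so $[\delta]=\pm x$. By a theorem of Nielsen \cite{Nie}, two members of free bases of a free group of rank two are conjugate if they are homologous. Therefore $\delta$ is isotopic to $\gamma$ up to orientation. Let $\phi$ be the resulting framing of $\gamma$.

Conjugating by an admissible $g$ gives a diffeomorphism from $W[g_*x]$ to surgery on $P$ along $g(\gamma,\phi)$, which is still the identity on $\partial P$. Extend it by the identity over $M\setminus\intr P$.
\end{proof}

\subsection{Twisting along a disc}

A straight circle in $T^3$ has a \emph{constant framing}, given by any constant vector field not tangent to it. We say that a primitive class $c\in H_1(T^3)$ \emph{compresses} if a straight circle in this class bounds a properly embedded disc in $Q$ over which its constant framing extends. The idea of the following lemma goes back at least to \cite{Mon}.

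\begin{lemma}\label{lem:twist}
Suppose that $c$ compresses, and let $\chi\colon H_1(T^3)\to\Z$ be a homomorphism with $\chi(c)=0$. Then the linear map $v\mapsto v+2\chi(v)c$ of $T^3$ extends to an o.p.\ diffeomorphism of $Q$.
\end{lemma}

\begin{proof}
Choose linear coordinates $T^3=T^2\times S^1$ in which $c$ is the last factor. By the framing hypothesis, a neighbourhood of the union of $\partial Q$ and the disc is a copy of $W$ in these coordinates. Represent $\chi$ by a map $f\colon T^2\to S^1$ equal to $1$ near $D_0$. Then $R_f^2$ acts on this copy of $W$, and on $T^3$ it is isotopic to the required linear map. It suffices to show that $R_f^2$ is isotopic to the identity on the other boundary component $\partial P$, for then we can extend it over a collar, and by the identity over the rest of $Q$.

Let $f_x\colon F\to S^1$ equal $1$ outside $\beta_x$ and wind once around $S^1$ as a function of the coordinate along $\beta_x$. Define $f_y$ in the same way. The restriction $f|_F$ is homotopic to some $f_x^if_y^j$, and a homotopy gives an isotopy from $R_f$ to $R_{f_x}^iR_{f_y}^j$ on $\partial P$. The map $R_{f_x}|_{\partial P}$ is supported in
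\[
(\beta_x\times D^2)\cap\partial P=[0,1]\times\partial([-1,1]\times D^2)=[0,1]\times S^2,
\]
where it rotates the spheres according to a loop in $\operatorname{SO}(3)$. As $\pi_1(\operatorname{SO}(3))=\Z/2$, its square is isotopic to the identity. The same holds for $R_{f_y}$, and the two maps commute.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

The class $b$ compresses, by means of the core of the $2$-handle of $W$. We claim that
\[
r=k(x-y)+b
\]
also compresses. The core of the $2$-handle of $H_k$ lies in $M\setminus\intr P$. Together with $L_\rho\times[0,1]\subset T^3\times[0,1]$, it forms a properly embedded disc in $Q$ over which the framing of $L_\rho\subset T^3$ extends. In the closed torus $T^2$, the loop $\rho$ is homotopic to $\theta\mapsto(k\theta,-k\theta)$. Taking graphs gives an isotopy in $T^3$ from $L_\rho$ to a straight circle of class $r$. A constant vector field tangent to $T^2$ is transverse to all these graphs, so the framing of $L_\rho$ becomes the constant framing. This proves the claim.

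Define $\chi$ by $\chi(x)=\chi(y)=1$ and $\chi(b)=0$. Then $\chi(r)=0$ as well. Apply Lemma~\ref{lem:twist} to $(b,\chi)$ and to $(r,-\chi)$. The composition induces $v\mapsto v+2\chi(v)(b-r)$ on the boundary, so
\begin{equation}\label{eq:period}
Q[v]\cong Q[v+2k(y-x)]\qquad\text{whenever }\chi(v)=1 .
\end{equation}

It remains to match these fillings with the spin framed surgeries. Choose $f\colon T^2\to S^1$ equal to $1$ near $D_0$ and of degree one on $x$. Then $R_f$ fixes $\gamma$ and exchanges its two framings. So there is an $e\in\{0,1\}$ such that $R_f^e(\gamma,\phi)$ is spin framed. Let $h$ be the Dehn twist along a simple closed curve in $F$ of class $y-x$, with the sign chosen so that $h_*x=y$. The map $g_m=(h^m\times\id)\circ R_f^e$ is admissible, and
\[
(g_m)_*x=x+m(y-x)+eb .
\]
The loop $g_m(\gamma)$ and the element $w_m$ are homologous members of free bases of $\pi_1(P)$, so they are conjugate by Nielsen's theorem. Spin structures on $P$ correspond naturally to those on $F$, and hence to quadratic refinements of the intersection form on $H_1(F;\Z/2)$ \cite{Joh}. As $h^2$ acts trivially on this group, $h^2\times\id$ preserves every spin structure on $P$. Thus $g_m(\gamma,\phi)$ is spin framed for even $m$, and Lemma~\ref{lem:filling} gives
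\[
M(w_m)\cong Q[x+m(y-x)+eb]\qquad\text{for all even }m .
\]
The theorem now follows from \eqref{eq:period}. \qed

\subsection{Embedding the local model}

Consider pairs $(Y,L)$ consisting of a compact oriented $4$-manifold and an oriented framed knot $L\subset\partial Y$. To form the \emph{sum} of two pairs, choose in each boundary a ball $D^2\times[0,1]$ that meets the knot in $\{0\}\times[0,1]$, with constant framing. Join these balls by a $1$-handle $[0,1]\times D^2\times[0,1]$, compatibly with all orientations, and replace the two arcs by $[0,1]\times\{0\}\times\{0,1\}$, again with constant framing. By uniqueness of tubular neighbourhoods, the result is well defined up to a diffeomorphism respecting the two summands. The $4$-ball with a $0$-framed unknot is a unit for this operation.

In the manifold $N$ of \eqref{eq:model}, let $L=\{(k\theta,0,e^{2\pi i\theta})\}$, framed by $\partial/\partial t$. This is a free orbit with an invariant framing. An invariant framing is determined by a non-zero normal vector at one point, so it is unique up to homotopy. The reflection $t\mapsto-t$ reverses the orientation of $N$ while preserving the oriented core and the oriented framed knot $L$. Hence the pair $(N,L)$ does not depend on the orientation chosen for $N$.

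\begin{lemma}\label{lem:sum}
For $\rho=x^ky^{-k}$, the pair $(P,L_\rho)$ is the sum of two copies of $(N,L)$, whose cores represent $x$ and $y^{-1}$.
\end{lemma}

\begin{proof}
Parametrise $\rho$ so that it runs along $x^k$ during $I_x=[\frac18,\frac38]$, runs along $y^{-k}$ during $I_y=[\frac58,\frac78]$, and rests at the origin otherwise. We regard $I_x$ and $I_y$ as arcs of $S^1$. The graph $U=\{0\}\times S^1$ of the constant loop is a $0$-framed unknot in the boundary of the ball $D\times D^2$. We obtain $(P,L_\rho)$ from $(D\times D^2,U)$ by two modifications. The first attaches the $1$-handle $\beta_x\times D^2$ and replaces the arc $\{0\}\times I_x$ by the graph of $\rho|_{I_x}$. The second does the same for $y$.

Let $S_x\subset D$ be the strip along $x$ joining the two ends of $\beta_x$. Let $C_x\subset\partial(D\times D^2)$ be the union of $S_x\times I_x$ and the two feet of $\beta_x\times D^2$. The box $S_x\times I_x$ meets each foot in a disc, so $C_x$ is a $3$-ball. It meets $U$ in the unknotted arc $\{0\}\times I_x$, and the first modification changes nothing outside $C_x$. The analogous ball $C_y$ is disjoint from $C_x$, because $I_x$ and $I_y$ are disjoint.

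Enlarge the two balls slightly, push their interiors into $D\times D^2$, and cut along them. This shows that the result of both modifications is the sum of the results of each modification alone. These are the graph of $x^k$ in the boundary of $(D\cup\beta_x)\times D^2$, and the graph of $y^{-k}$ in the boundary of $(D\cup\beta_y)\times D^2$. After the loops are reparametrised to have constant speed, each is a copy of $(N,L)$, framing included.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $k\geq2$, let $x$ be a meridian of $\tau^k\kappa$, and let $y$ be any conjugate of $x$ in the knot group $G$. Then $H_k$ embeds in the interior of the exterior of $\tau^k\kappa$ in such a way that its two generators map to $x$ and $y$, up to simultaneous conjugation.
\end{proposition}

\begin{proof}
In $M=S^4(\tau^k\kappa)$, choose disjoint neighbourhoods $N_0,N_1,N_2$ of three singular orbits, each of the form \eqref{eq:model}. The knot exterior is $M\setminus\intr N_0$. Let $L_i\subset\partial N_i$ be the copy of $L$. The cores of $N_1$ and $N_2$ are freely homotopic to $x$. So there is a path from $L_1$ to $L_2$ such that the two cores, based using this path, represent $x$ and $y$.

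By general position, we may assume that the interior of the path misses the $N_i$ and the torus of singular orbits, and that the path projects to an embedded arc in the $3$-dimensional orbit space. The preimage of a tubular neighbourhood of this arc is a trivial circle bundle $[0,1]\times D^2\times S^1$. It meets $N_1$ and $N_2$ in neighbourhoods of $L_1$ and $L_2$ in their boundaries, and a constant vector in $D^2$ gives the invariant framings.

Write $S^1$ as a union of two arcs $I_1$ and $I_2$ with the same endpoints. Then $[0,1]\times D^2\times I_1$ is a $1$-handle joining $N_1$ to $N_2$, which we may take to contain the path. The remainder $[0,1]\times D^2\times I_2$ is a $2$-handle with core $[0,1]\times\{0\}\times I_2$. By definition of the sum, its framed attaching circle is the knot in the sum of $(N_1,L_1)$ and $(N_2,-L_2)$, where $-L_2$ is $L_2$ reversed.

The map $(s,t,u)\mapsto(-s,t,\bar u)$ identifies $(N,-L)$ with $(N,L)$ and reverses the core. So we have the sum of two copies of $(N,L)$ with cores $x$ and $y^{-1}$. By Lemma~\ref{lem:sum}, the union of $N_1$, $N_2$ and the two handles is the required copy of $H_k$.
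\end{proof}

\section{Distinguishing the meridians}\label{sec:distinguishing}

As in \cite{Plo1,Suc,B+}, we distinguish knots by the position of the meridian in the knot group. We do not need to know the automorphisms of this group. Instead we use that $w_m$ and $x$ have the same image in every finite quotient whose order divides $m$.

\subsection{Choosing the second meridian}

\begin{proposition}\label{prop:choice}
Let $\kappa$ be non-trivial, let $k\geq3$, and suppose that $(\kappa,k)$ is not exceptional. Then $x$ has a conjugate $y$ in $O_k(\kappa)$ such that $w_m^k$ is not central for any even $m\geq2$.
\end{proposition}

\begin{proof}
It suffices to prove this in a quotient of $O=O_k(\kappa)$. Moreover, the conclusion holds whenever $x$ and $y$ generate the free product $\Z/k*\Z/k$. Indeed, $w_m$ is conjugate to $y^2x^{-1}(yx^{-1})^{m-2}$. As $k\geq3$, this word is cyclically reduced of length at least two, so it has infinite order, and the free product has trivial centre. By geometrisation, a prime knot is a torus knot, a hyperbolic knot or a satellite, so the following cases are exhaustive.

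\smallskip\noindent\emph{Case 1: torus knots and hyperbolic knots, except the figure-eight knot with $k=3$.}
The group $\langle u,v\mid u^p=v^q\rangle$ of $T_{p,q}$ has meridian $u^iv^j$, where $qi+pj=1$. Killing $u^p$ maps $O$ onto the rotational triangle group $\Delta(p,q,k)$, and $x$ to a rotation of order $k$. The inequality $\frac1p+\frac1q+\frac1k\geq1$ holds precisely for the exceptional pairs, so here the triangle group is hyperbolic. If $\kappa$ is hyperbolic, the orbifold theorem implies that $\Sigma/\langle\sigma\rangle$ is hyperbolic for all $k\geq3$, apart from the excluded case \cite{BP,CHK}. Thus $O$ maps onto a cocompact lattice of o.p.\ isometries of $\HH^2$ or $\HH^3$, with $x$ acting as a rotation of order $k$.

The pairs of fixed points of loxodromic elements of a lattice are dense among pairs of points at infinity. Choose a loxodromic $g$ neither of whose fixed points is fixed by $x$. Its attracting and repelling points have neighbourhoods $U$ and $V$ in the sphere at infinity, each of which is moved off itself by all non-trivial powers of $x$. After passing to a power, $g$ maps the complement $V^c$ into $U$. Put $y=gxg^{-1}$. The non-trivial powers of $x$ map $U$ into $U^c$, and those of $y$ map $U^c\subset g(V)$ into $g(V^c)\subset U$. By the ping-pong lemma, $x$ and $y$ generate $\Z/k*\Z/k$.

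\smallskip\noindent\emph{Case 2: the figure-eight knot with $k=3$.}
The knot group is generated by conjugate meridians $x,y$ with the single relation $vx=yv$, where $v=x^{-1}yxy^{-1}$. With $a=yx^{-1}$ and $a_i=x^iax^{-i}$, this relation reads $a_{-1}a_0^{-1}a_1=a_0^2$. Define isometries of $\R^3$ by
\[
x(p)=(p_3,p_1,p_2),\qquad a(p)=(p_1+1,\,1-p_2,\,-p_3).
\]
Then $x^3=1$, $a_1(p)=(-p_1,p_2+1,1-p_3)$ and $a_{-1}(p)=(1-p_1,-p_2,p_3+1)$. Both sides of the relation are the translation by $(2,0,0)$, so we have a representation of $O$. For even $m$, the element $w_m^3=(xa^m)^3$ acts as the translation by $(m,m,m)$. Conjugation by $a$ turns this into the translation by $(m,-m,-m)$, so it is not central for $m\neq0$.

\smallskip\noindent\emph{Case 3: prime satellite knots.}
Let $V$ be a knotted solid torus containing $\kappa$ whose boundary is essential in the exterior of $\kappa$, and let $E=S^3\setminus\intr V$. As $\kappa$ is prime, every meridian disc of $V$ meets $\kappa$ at least twice. Put $O_V=\pi_1(V\setminus\kappa)/\ncl{x^k}$.

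We recall why the preimage $\widetilde V\subset\Sigma$ of $V$ has incompressible boundary; compare \cite{GL}. Otherwise the equivariant loop theorem \cite{MY} gives a compressing disc that is equal to or disjoint from each of its translates under $\langle\sigma\rangle$. If its stabiliser is trivial, the disc misses the branch curve. If not, the stabiliser acts freely on the boundary of the disc, hence by rotations, and the disc meets the branch curve transversely in one point. In both cases the disc projects to a meridian disc of $V$ meeting $\kappa$ at most once, a contradiction.

Thus $\pi_1(\partial V)\to O_V$ is injective on a subgroup of finite index. It is therefore injective, as $\pi_1(\partial V)$ is torsion-free, and $O$ is the amalgamated product $O_V*_{\pi_1(\partial V)}\pi_1(E)$. No non-trivial power of the torsion element $x$ lies in $\pi_1(\partial V)$. Choose $g\in\pi_1(E)\setminus\pi_1(\partial V)$ and put $y=gxg^{-1}$. By the normal form theorem, $x$ and $y$ generate $\Z/k*\Z/k$.

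\smallskip\noindent\emph{Case 4: composite knots.}
For each summand $\kappa'$ of $\kappa$, there is an epimorphism $O\to O_k(\kappa')$ preserving the meridian. By the previous cases, we may therefore assume that $\kappa=\kappa_1\#\kappa_2$ with both $(\kappa_i,k)$ exceptional. Then
\[
O=O_k(\kappa_1)*_{\langle x\rangle}O_k(\kappa_2).
\]
Each factor maps onto one of $\Delta(2,3,3)$, $\Delta(2,3,4)$, $\Delta(2,3,5)$ and $\Delta(2,3,6)$, acting on $S^2$ or $\R^2$, with $x$ a rotation of order $k$. None of these groups preserves the fixed set of $x$. So $x$ has a conjugate $x_i\in O_k(\kappa_i)$ with $\langle x_i\rangle\cap\langle x\rangle=1$. By the normal form theorem, $x_1$ and $x_2$ generate $\Z/k*\Z/k$. A simultaneous conjugation takes $(x_1,x_2)$ to a pair $(x,y)$ as required.
\end{proof}

\subsection{Finite quotients}\label{subsec:finite}

Let $(\kappa,k)$ and $y$ be as in Proposition~\ref{prop:choice}, and lift $y$ to a conjugate of $x$ in $G$. Fundamental groups of closed $3$-manifolds are residually finite, by \cite{Hem} and geometrisation. Hence so is $O_k(\kappa)$, which contains $\pi_1(\Sigma)$ with finite index. For each even $m\geq2$, we can therefore fix an epimorphism onto a finite group
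\[
q_m\colon G\to A_m\qquad\text{such that $q_m(w_m)^k$ is not central in $A_m$.}
\]
Let $G_J$ be any knot group, with meridian also called $x$, and set $\Gamma=G*_{\langle x\rangle}G_J$. Abelianising $G_J$ defines a retraction $\Gamma\to G$, through which we extend $q_m$ to $\Gamma$.

\begin{proposition}\label{prop:distinct}
Let $m,m'\geq2$ be even, and suppose that $|A_m|$ divides $m'$. Then no automorphism of $\Gamma$ takes $w_{m'}$ to a conjugate of $w_m^{\pm1}$.
\end{proposition}

\begin{proof}
Otherwise there is an automorphism $\alpha$ with $\alpha(w_{m'})=w_m^{\pm1}$. We first show that $\alpha(z)$ lies in the centre of $G$, where $z=x^k$.

Call $g\in G$ \emph{non-peripheral} if it is not conjugate in $G$ to a power of $x$. In the Bass--Serre tree of $\Gamma$, such an element fixes the vertex stabilised by $G$ and no adjacent edge. It therefore fixes no other vertex, and so its centraliser in $\Gamma$ lies in $G$. Both $w_m$ and $w_{m'}$ are non-peripheral, because their $k$-th powers are not central in $G$. As $\alpha(z)$ commutes with $w_m$ and $\alpha^{-1}(z)$ commutes with $w_{m'}$, both $\alpha(z)$ and $\alpha^{-1}(z)$ lie in $G$. They have degree $\pm k$.

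If one of them is conjugate in $G$ to a power of $x$, then it equals $z^{\pm1}$, and so $\alpha(z)=z^{\pm1}$. Otherwise both are non-peripheral. Since $\alpha^{\pm1}(G)$ centralises $\alpha^{\pm1}(z)$, we then have $\alpha^{\pm1}(G)\subset G$, so $\alpha$ restricts to an automorphism of $G$. In either case $\alpha(z)$ is central in $G$.

Now $q_m\circ\alpha$ kills every $m'$-th power, so it takes the same value on $x$ and on $w_{m'}=x(yx^{-1})^{m'}$. Therefore
\[
q_m(w_m)^{\pm k}=q_m(\alpha(w_{m'}))^k=q_m(\alpha(x))^k=q_m(\alpha(z)).
\]
The right-hand side is central in $A_m=q_m(G)$, contrary to the choice of $q_m$.
\end{proof}

\section{Infinite families in all dimensions}\label{sec:infinite}

The following statement contains Theorem~\ref{thm:main} as the case $K=\tau^k_n\kappa$.

\begin{theorem}\label{thm:precise}
Let $\kappa$ be non-trivial, let $k\geq3$, and suppose that $(\kappa,k)$ is not exceptional. Let $K$ and $J$ be knots in $S^n$. If $n=4$, assume that the exterior of $K$ is diffeomorphic to that of $\tau^k\kappa$. If $n\geq5$, assume that the group of $K$ is isomorphic to that of $\tau^k\kappa$ by a map preserving meridians. Then there are knots $K_1,K_2,\dots$ in $S^n$ such that
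\begin{enumerate}[label=(\roman*)]
\item $X(K_j)\cong X(K\#J)$ for all $j$, and
\item the exteriors of $K_i$ and $K_j$ are not homotopy equivalent rel boundary if $i\neq j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=S^n(K\#J)$, with the spin structure $\s_{K\#J}$. The exterior of $K\#J$ is the union of the exteriors of $K$ and $J$ along a neighbourhood of a meridian in their boundaries. Thus $\pi_1(M)=\Gamma=G*_{\langle x\rangle}G_J$. Choose $y$ as in Section~\ref{subsec:finite}, and let $m$ be a positive multiple of $2k$.

We check that $w_m$ normally generates $\Gamma$. Put $a=yx^{-1}$. In $\Gamma/\ncl{w_m}$ we have $x=a^{-m}$ and $y=a^{1-m}$, so the relation $x^k=y^k$ gives $a^k=1$. Hence $x=1$, and the quotient is trivial.

If $n=4$, then Proposition~\ref{prop:embed} embeds $H_k$ in the exterior of $K$, and hence in $M$. By Theorem~\ref{thm:local}, we get $M(w_m)\cong M(x)\cong S^4$. So for every $n\geq4$, Lemma~\ref{lem:trace} shows that $K_{w_m}$ is a knot in the standard $S^n$ with trace $X(K\#J)$.

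Set $m_1=2k$ and $m_{j+1}=m_j\cdot|A_{m_j}|$, and let $K_j=K_{w_{m_j}}$. The boundary of a knot exterior has infinite cyclic fundamental group, generated by the meridian. For $i<j$, a homotopy equivalence of exteriors rel boundary would thus induce an automorphism of $\Gamma$ taking $w_{m_j}$ to a conjugate of $w_{m_i}^{\pm1}$. Since $|A_{m_i}|$ divides $m_j$, this is excluded by Proposition~\ref{prop:distinct}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), apply Theorem~\ref{thm:main} to $\tau^k_nT_{2,3}$ for $k\geq7$. The knot group is a central extension of the centreless group $\Delta(2,3,k)$, in which the largest order of a torsion element is $k$. So the fundamental group of the boundary of the trace determines $k$.

For (ii), apply Theorem~\ref{thm:main} to $\tau^rT_{p,q}$. Here $\Sigma=\Sigma(p,q,r)$, and $\sigma$ is part of the Seifert circle action \cite{Mil2}, so the surgery is $\Sigma(p,q,r)\times S^1$. Each $w_m$ has degree one and is therefore represented by a section of the projection to $S^1$. Hence $K_{w_m}$ is fibred.
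\end{proof}

\section{Finiteness and detection}\label{sec:detection}

Let $M=S^4(K)$. By Section~\ref{subsec:loops}, every $2$-knot with surgery diffeomorphic to $M$ arises from $M$ by surgery along a loop of degree one. Knots related by an o.p.\ diffeomorphism of $S^4$ are isotopic \cite[Lemma~2.5]{B+}. So the knot is determined up to isotopy by the conjugacy class of the loop, one of two framings, and the orientations of the knot and the sphere. Classes related by a diffeomorphism of $M$ give the same knots. This is the usual approach through weight classes; see \cite[Chapter~14]{Hil1}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) By Theorem~\ref{thm:main}, we only have to treat the exceptional pairs. It is enough to show that the diffeomorphisms of $M=S^4(\tau^k\kappa)$ have finitely many orbits on conjugacy classes of degree one. For four of the pairs, $\Sigma$ is $\Sigma(2,3,3)$, $\Sigma(2,3,4)$ or $\Sigma(2,3,5)$. Then $\pi_1(\Sigma)$ is finite \cite{Mil2}, so $G$ has only finitely many elements of degree one.

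For the remaining pair, $\Sigma=\Sigma(2,3,6)$ is the link of the singularity $z_1^2+z_2^3+z_3^6=0$. The circle action $\lambda\cdot(z_1,z_2,z_3)=(\lambda^3z_1,\lambda^2z_2,\lambda z_3)$ is free with quotient a torus \cite{Mil2}. It commutes with $\sigma$, which multiplies $z_3$ by a root of unity. So the class $c$ of an orbit is central in $G$, and $G/\langle c\rangle=\Z^2\rtimes_{\sigma_*}\Z$. This group has abelianisation $\Z$, so $1-\sigma_*$ maps $\Z^2$ onto itself, and all its elements of degree one are conjugate. Every element of degree one in $G$ is therefore conjugate to some $xc^j$. The diffeomorphism $[p,s]\mapsto[e^{2\pi ijs}\cdot p,s]$ of $M$ takes $x$ to $xc^j$, so there is a single orbit.

(ii) Here $\Sigma$ is a lens space with fundamental group of odd order $d$, on which $\sigma$ acts by $-1$. All elements of degree one in $G=\Z/d\rtimes\Z$ are thus conjugate. An o.p.\ diffeomorphism $X(K')\to X(\tau^2\kappa)$ can therefore be isotoped to match the unoriented dual curves. It preserves the unique spin structures, and hence the spin framings. Surgery along the dual curves gives an o.p.\ diffeomorphism of $S^4$ taking $K'$ to $\tau^2\kappa$ as unoriented knots. (This last step is \cite[Proposition~7.6]{B+}.)
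\end{proof}

Every odd $d\geq3$ occurs in (ii), so infinitely many $2$-knots are detected by their traces.

\section{Traces of Gluck twists}\label{sec:gluck}

Let $(\kappa,k)$ be as in Theorem~\ref{thm:two}, and put $K=\tau^k\kappa$ and $M=S^4(K)$. Since $H^1(M;\Z/2)=\Z/2$, there are two spin structures on $M$. We identify spin structures for the two orientations of $M$ in the usual way. The following argument adapts the use of proper homotopies in a cover $\R^3\times S^1$ from \cite{CS,Gor,HP}.

\begin{proposition}\label{prop:spin}
No diffeomorphism of $M$, whether or not it preserves the orientation, exchanges the two spin structures.
\end{proposition}

\begin{proof}
As in Case~1 of Proposition~\ref{prop:choice}, the group $O=G/\langle z\rangle$ is a cocompact lattice acting on the universal cover $\HH^3$ of $\Sigma$. It has trivial centre, so the centre of $G$ is $\langle z\rangle$. The corresponding cover of $M$ is $\widehat M=\HH^3\times\R/k\Z$. Its deck group is $O$, and the projection $\pi\colon\widehat M\to\HH^3$ is $O$-equivariant.

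Every smooth equivariant map $\psi\colon\widehat M\to\HH^3$ is proper, because $O$ acts cocompactly on $\widehat M$ and properly on $\HH^3$. The preimage of a regular value is thus a compact framed $1$-manifold. A spin structure $\s$ on $M$ induces one on this preimage, and we let $\varepsilon(\s)\in\Omega_1^{\mathrm{spin}}=\Z/2$ be its bordism class. Any two equivariant maps are joined by the geodesic homotopy, which is equivariant and hence proper. So the framed cobordism class of the preimage, and with it $\varepsilon(\s)$, depends neither on $\psi$ nor on the regular value. Changing orientations does not affect $\varepsilon(\s)$ either.

A fibre of $\pi$ is a circle representing $z$, which has odd degree $k$. The two spin structures differ on this circle, so they have different values of $\varepsilon$.

Let $f$ be a diffeomorphism of $M$. It preserves the centre of $G$, so it lifts to a diffeomorphism $\hat f$ of $\widehat M$ normalising $O$. By Mostow rigidity, the resulting automorphism of $O$ is conjugation by an isometry $\iota$ of $\HH^3$. Then $\iota^{-1}\circ\pi\circ\hat f$ is equivariant, and $\hat f$ carries its framed fibres to those of $\pi$. Hence $\varepsilon(f^*\s)=\varepsilon(\s)$, and so $f^*\s=\s$.
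\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The Gluck twist $K^*$ of $K$ is obtained from $M$ by surgery along the dual curve with the other framing. It is a knot in the standard $S^4$ by \cite{Gor}. It has the same exterior and the same surgery as $K$, and $\s_{K^*}\neq\s_K$ because the spin framings of the dual curve differ. A diffeomorphism between $X(K)$ and $X(K^*)$ would restrict to a diffeomorphism of $M$ exchanging the spin structures. By Proposition~\ref{prop:spin}, there is none.

If $S^4(K')\cong M$, then $\s_{K'}$ corresponds to $\s_K$ or to $\s_{K^*}$, and $K'$ is of the form $K_w$ for that spin structure. Lemma~\ref{lem:trace} gives $X(K')\cong X(K)$ or $X(K')\cong X(K^*)$. Finally, Theorem~\ref{thm:precise} applies to both $K$ and $K^*$, with $J$ the unknot, so each of the two traces occurs infinitely often.
\end{proof}

\section{Further questions}\label{sec:questions}

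\subsection{Small twisting numbers}

The $1$-twist spin of any knot is trivial \cite{Zee}, and Theorem~\ref{thm:sharp} settles finiteness for $k\geq3$. Our construction gives nothing for $k=0$ or $k=2$. In the latter case, $w_m$ is conjugate to $x$ for all even $m$.

\begin{question}
For which classical knots $\kappa$ does the spun knot $\tau^0\kappa$, or the knot $\tau^2\kappa$, share its trace with infinitely many $2$-knots?
\end{question}

For spun knots, the group of $\kappa$ would need infinitely many conjugacy classes of normal generators. This is related to a conjecture of Silver, Whitten and Williams \cite{SWW}.

\subsection{Other normal generators}

We have recognised the standard sphere only for the loops $w_m$ with $2k\mid m$. In particular, we do not claim that the specific homotopy spheres used in \cite{Plo1} and \cite[Theorem~6.2]{B+} are standard.

\begin{question}
Does surgery on $S^4(\tau^k\kappa)$ along any loop that normally generates the fundamental group give the standard $S^4$?
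\end{question}

\end{document}
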